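\documentclass[reqno, 11pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title{The relative Szemer\'edi theorem without a dense model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative Szemer\'edi theorem of Conlon, Fox and Zhao finds long arithmetic progressions in every relatively dense subset of a set satisfying a weak linear forms condition. Its existing proofs approximate the sparse set by a dense one and then show that the approximation preserves the number of progressions.

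We give a short proof, under the same hypothesis, that takes neither step. If a set has few progressions, then an explicit formula gives a bounded function which covers most of the set and also has few progressions. We apply Szemer\'edi's theorem to this function. No regularity lemma, dense model theorem or counting lemma is needed.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Green and Tao~\cite{GT08} found arithmetic progressions of every length in the primes by carrying a theorem of Szemer\'edi~\cite{Sze75} over from dense sets to sparse ones. In $\ZZ_N := \ZZ/N\ZZ$, that theorem reads as follows.

\begin{theorem}[Szemer\'edi's theorem]
Fix $k \geq 3$ and $\delta > 0$. For large $N$, every $A \subseteq \ZZ_N$ with $\abs{A} \geq \delta N$ contains $k$ distinct elements in arithmetic progression.
\end{theorem}

Green and Tao showed that $\ZZ_N$ may be replaced by a sparse set obeying a linear forms condition and a correlation condition. Conlon, Fox and Zhao~\cite{CFZ15} dispensed with the second condition and weakened the first to the one recalled in Definition~\ref{def:lfc}. Our purpose is to give a simpler proof of their theorem.

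\begin{theorem}[Relative Szemer\'edi theorem] \label{thm:sets}
Fix $k \geq 3$ and $\delta > 0$, and let $S \subseteq \ZZ_N$ satisfy the $k$-linear forms condition. For large $N$, every $A \subseteq S$ with $\abs{A} \geq \delta \abs{S}$ contains $k$ distinct elements in arithmetic progression.
\end{theorem}

The proof in~\cite{CFZ15} combines a sparse regularity lemma, a sparse counting lemma and the hypergraph removal lemma. Zhao~\cite{Zhao14} found a more direct route, which is followed in the exposition~\cite{CFZexp} and in recent work such as Shao's~\cite{Shao}. It has two halves. First, the dense model theorem~\cite{GT08, TZ08} provides a bounded function close to the normalized indicator of $A$ in a cut norm. The standard short proof of this, due to Gowers~\cite{Gow10} and to Reingold, Trevisan, Tulsiani and Vadhan~\cite{RTTV08}, uses the separating hyperplane theorem and Weierstrass approximation. Second, the counting lemma shows that the two functions have nearly the same number of progressions.

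We observe that it is enough to \emph{cover} $A$, and that a cover can simply be written down. Suppose, for illustration, that $k = 3$ and that $A$ has few progressions. Let $B_1$ be the set of all $a \in \ZZ_N$ for which few $d$ have $a + d, a + 2d \in A$. By Markov's inequality, $B_1$ contains most of $A$. By its definition, few progressions lie in $B_1 \times A \times A$. Now enlarge the second copy of $A$ to a set $B_2$ in the same way, and then the third to a set $B_3$. The set $B = B_1 \cap B_2 \cap B_3$ contains most of $A$ and has few progressions, so it has small density by Szemer\'edi's theorem.

Pseudorandomness enters only at this point, to show that $S$ cannot concentrate on the small set $B$. In the actual proof we replace each threshold by a polynomial $(1-t)^m$. What remains is then one statement, the orthogonality lemma, which follows from the Cauchy--Schwarz inequality and a change of variables. Thus the dense model theorem gives way to two elementary inequalities for $(1-t)^m$, and the counting lemma to the single inequality~\eqref{eq:densify}. The argument works for every modulus $N$, and the only result it quotes is Szemer\'edi's theorem.

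Several ingredients come from earlier work. The orthogonality lemma is an analogue of \cite[Prop.~6.2]{GT08}, which was proved there from the correlation condition, and of an estimate of Conlon and Gowers~\cite{CG} for capped convolutions in random sets. We derive it from the strong linear forms estimate and the densification idea of Conlon, Fox and Zhao~\cite{CFZ14, CFZ15}, together with a variant of Zhao's observation~\cite{Zhao14} that averages of bounded generalized convolutions are closed under products. We prove what we need of each. Densifying one function at a time within a single average, as we do, appears in the work of Tao and Ziegler~\cite[Sec.~6]{TZ15}; see also~\cite{GrT, TW}.

The covering step is in the spirit of hypergraph containers~\cite{BMS, SaxT}. Passing between sparse and dense positions one at a time recalls the arguments of R\"odl and Ruci\'nski~\cite{RR} and Schacht~\cite{Sch} for random sets. The closest construction we know is that of Nenadov~\cite{Nen}, who builds dense models of subsets of random sets one part at a time from degree functions, using sampling and an energy increment. Our contribution is the explicit cover and the resulting proof for pseudorandom sets.

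Section~\ref{sec:def} states the weighted form of the theorem and the two lemmas on which it rests. Section~\ref{sec:rel} deduces the theorem from these lemmas, which are proved in Sections~\ref{sec:cover} and~\ref{sec:orth}. Section~\ref{sec:remarks} contains some remarks, including a way to obtain the optimal constant.

\section{Definitions and results} \label{sec:def}

\subsection*{Notation}
We fix $k \geq 3$ and put $[k] := \{1, \dots, k\}$ and $C := 2^{k-1}$. Functions are real-valued. The symbol $\EE_x$ denotes the average over $x \in \ZZ_N$, and $\EE$ alone denotes the average over all variables present. We write $\ang{g,h} := \EE[gh]$,
\[
\Lambda(h_1, \dots, h_k) := \EE_{a,d} \prod_{i=1}^k h_i(a + (i-1)d) \qquad \text{and} \qquad \Lambda(h) := \Lambda(h, \dots, h).
\]
The function $\nu$ below depends on $N$, which tends to infinity. Constants implicit in $O(\cdot)$ depend only on $k$. The rate of decay of an $o(1)$ term, and the meaning of ``large $N$'', may depend on fixed parameters such as $k$, $\delta$, $m$ and on the rate of convergence in~\eqref{eq:lfc}. They are uniform in all the other functions involved.

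\subsection{A relative Szemer\'edi theorem}
We use Szemer\'edi's theorem in the following standard form, which comes from the averaging argument of Varnavides~\cite{Var59}; see \cite[Thm.~4.1]{CFZexp}.

\begin{theorem}[Szemer\'edi's theorem, weighted version] \label{thm:sz}
Given $\delta > 0$, there is $c_0(k,\delta) > 0$ such that, for large $N$, every $g \colon \ZZ_N \to [0,1]$ with $\EE g \geq \delta$ has $\Lambda(g) \geq c_0(k,\delta)$.
\end{theorem}

For $j \in [k]$ and $x \in \ZZ_N^k$, let $\psi_j(x) := \sum_{i=1}^k (i-j)x_i$. This form does not involve $x_j$.

\begin{definition}[Linear forms condition {\cite[Def.~2.2]{CFZ15}}] \label{def:lfc}
We say that $\nu \colon \ZZ_N \to \RR_{\geq 0}$ satisfies the \emph{$k$-linear forms condition} if, for all exponents $n_{j,\omega} \in \{0,1\}$,
\begin{equation} \label{eq:lfc}
\EE \prod_{j=1}^k \prod_{\omega \in \{0,1\}^{[k] \setminus \{j\}}} \nu\bigl(\psi_j(x^{(\omega)})\bigr)^{n_{j,\omega}} = 1 + o(1).
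\end{equation}
Here $x^{(\omega)} := (x_i^{(\omega_i)})_{i \neq j}$, and the average is over $x_1^{(0)}, x_1^{(1)}, \dots, x_k^{(0)}, x_k^{(1)} \in \ZZ_N$. A nonempty set $S$ satisfies the condition if $(N/\abs{S}) 1_S$ does.
\end{definition}

The theorem to be proved is \cite[Thm.~2.4]{CFZ15}.

\begin{theorem}[Relative Szemer\'edi theorem, weighted version] \label{thm:main}
Given $k \geq 3$ and $\delta > 0$, there is $c > 0$ with the following property. If $\nu$ satisfies the $k$-linear forms condition and $N$ is large, then $\Lambda(f) \geq c$ for every $f$ with $0 \leq f \leq \nu$ and $\EE f \geq \delta$.
\end{theorem}

\subsection{Dual functions}
From now on $\nu$ satisfies the $k$-linear forms condition and $\mu := 1 + \nu$. A function $h$ on $\ZZ_N$ is \emph{admissible} if $\abs{h} \leq \mu$, and \emph{bounded} if $\abs{h} \leq 1$. Bounded functions are admissible, and so are $f$ and $\nu - 1$.

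\begin{definition}[Dual function]
A \emph{dual function} is a function $D = \cD_j(h_1, \dots, h_{j-1}, h_{j+1}, \dots, h_k)$ given by
\[
D(a) := \EE_d \prod_{i \neq j} h_i(a + (i-j)d),
\]
where $j \in [k]$ and the \emph{inputs} $h_i$ are admissible. Its \emph{truncation} is the bounded function
\[
D^* := \max\{-1, \min\{1, D/C\}\}.
\]
\end{definition}

With this notation, $\Lambda(h_1, \dots, h_k) = \ang{h_j, D}$ for every function $h_j$.

\subsection{Covering and orthogonality}
The first lemma produces the cover. Its proof does not use~\eqref{eq:lfc}.

\begin{lemma}[Covering lemma] \label{lem:cover}
Let $K$ and $T$ be positive integers, and let $f \geq 0$ be admissible with $\Lambda(f) \leq C/(K^k T)$. Then there is $w \colon \ZZ_N \to [0,1]$ such that
\[
\ang{f, 1 - w} \leq k/K \qquad \text{and} \qquad \Lambda(w) \leq C/T.
\]
Moreover, $w$ is a product of at most $kK^kT$ factors of the form $1 - D^*$ with $D$ a dual function.
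\end{lemma}

The second lemma shows that $\nu$ cannot concentrate on such a cover.

\begin{lemma}[Orthogonality lemma] \label{lem:orth}
For each fixed $m \geq 0$ and all dual functions $D_1, \dots, D_m$, not necessarily distinct,
\[
\ang{\nu - 1, D_1^* \cdots D_m^*} = o(1).
\]
\end{lemma}

\section{The relative Szemer\'edi theorem} \label{sec:rel}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose integers $K \geq 3k/\delta$ and $T > C/c_0(k,\delta/2)$, and put $c := C/(K^kT)$. Suppose that $\Lambda(f) < c$, and take $w$ from Lemma~\ref{lem:cover}. Multiplying out the factors of $w$ and applying Lemma~\ref{lem:orth} to each term gives $\ang{\nu - 1, w} = o(1)$. Therefore
\[
\EE w \geq \ang{\nu, w} - o(1) \geq \ang{f, w} - o(1) \geq \delta - k/K - o(1) \geq \delta/2
\]
for large $N$. Theorem~\ref{thm:sz} now gives $\Lambda(w) \geq c_0(k,\delta/2) > C/T$, a contradiction.
\end{proof}

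To pass to sets, we only have to discard the degenerate progressions.

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Put $p := \abs{S}/N$, $\nu := p^{-1}1_S$ and $f := p^{-1}1_A$, so that $\Lambda(f) \geq c$. A progression repeats a term only if $td = 0$ for some $1 \leq t < k$. There are fewer than $k^2$ such $d$, and together they contribute at most $k^2 p^{1-k}/N$ to $\Lambda(f)$.

Consider~\eqref{eq:lfc} with all exponents equal to $1$. When $x_1^{(0)} = x_1^{(1)}$, the factors with $j \neq 1$ coincide in $(k-1)2^{k-2}$ pairs. Since $\nu^2 = \nu/p$, another instance of~\eqref{eq:lfc} shows that these tuples contribute $(1 + o(1))p^{-(k-1)2^{k-2}}/N$ to an average which is $1 + o(1)$. As $k \geq 3$, it follows that $p^{1-k} = O(N^{1/2})$. So the degenerate progressions contribute $o(1)$ to $\Lambda(f)$, and $A$ contains a nondegenerate one.
\end{proof}

\section{The covering lemma} \label{sec:cover}

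For $0 \leq t \leq 1$ and a positive integer $m$, we have $1 - (1-t)^m \leq mt$ and $t(1-t)^m \leq te^{-mt} \leq 1/m$. Hence, if $D \geq 0$ is a dual function and $v = (1 - D^*)^m$, then
\begin{equation} \label{eq:pointwise}
1 - v \leq mD/C \qquad \text{and} \qquad vD \leq C/m.
\end{equation}
For the second inequality, note that $v = 0$ wherever $D \neq CD^*$.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $m_j := K^{k-j}T$ for $0 \leq j \leq k$. For $j = 1, \dots, k$ in turn, define
\[
D_j := \cD_j(w_1, \dots, w_{j-1}, f, \dots, f) \qquad \text{and} \qquad w_j := (1 - D_j^*)^{m_j}.
\]
Inductively, $D_j$ is a nonnegative dual function and $0 \leq w_j \leq 1$. We take $w := w_1 \cdots w_k$, which has the required form.

Let $\lambda_j := \Lambda(w_1, \dots, w_j, f, \dots, f)$. Then $\lambda_j \leq C/m_j$ for every $j$. For $j = 0$ this is the hypothesis, and for $j \geq 1$ it follows from $\lambda_j = \ang{w_j, D_j}$ and the second inequality in~\eqref{eq:pointwise}. In particular, $\Lambda(w) \leq \lambda_k \leq C/T$. Since $\ang{f, D_j} = \lambda_{j-1}$, the first inequality in~\eqref{eq:pointwise} gives
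\[
\ang{f, 1 - w} \leq \sum_{j=1}^k \ang{f, 1 - w_j} \leq \sum_{j=1}^k \frac{m_j \lambda_{j-1}}{C} \leq \sum_{j=1}^k \frac{m_j}{m_{j-1}} = \frac{k}{K}. \qedhere
\]
\end{proof}

\section{The orthogonality lemma} \label{sec:orth}

We first prove the lemma when all inputs are bounded, and then reduce to that case one input at a time. Both steps rely on the same Cauchy--Schwarz estimate.

\subsection{Strong linear forms}
Expanding $\mu = 1 + \nu$ shows the following.
\begin{equation} \label{eq:mu}
\text{If $\nu$ is changed to $\mu$ in $s$ of the factors present in~\eqref{eq:lfc}, the average becomes $2^s + o(1)$.}
\end{equation}
For a function $F$ of several variables and a set $I$ of indices, let $\Delta_I F$ be the product, over $\omega \in \{0,1\}^I$, of the functions obtained from $F$ by substituting $x_i^{(\omega_i)}$ for $x_i$ for each $i \in I$. The next lemma is essentially \cite[Lem.~6.3]{CFZ15}, and the proof is the same.

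\begin{lemma}[Strong linear forms] \label{lem:slf}
Fix $j \in [k]$ and let $J := [k] \setminus \{j\}$. For each $i \in J$, let $G_i$ be a function of $(x_l)_{l \in J}$, $x_j^{(0)}$ and $x_j^{(1)}$ which does not depend on $x_i$ and satisfies $\abs{G_i} \leq W_i := \Delta_{\{j\}}(\mu \circ \psi_i)$. Then
\[
\EE\Bigl[ (\nu \circ \psi_j - 1) \prod_{i \in J} G_i \Bigr] = o(1).
\]
\end{lemma}

\begin{proof}
For $I \subseteq J$, put
\[
Q_I := \EE\Bigl[ \Delta_I(\nu \circ \psi_j - 1) \prod_{i \in I} \Delta_{I \setminus \{i\}} W_i \prod_{i \in J \setminus I} \Delta_I G_i \Bigr].
\]
We must show that $Q_\emptyset = o(1)$. Given $l \in J \setminus I$, write the expression in brackets as $R \cdot \Delta_I G_l$. We have $\abs{\Delta_I G_l} \leq \Delta_I W_l$, and neither side depends on $x_l$. By the Cauchy--Schwarz inequality,
\[
Q_I^2 \leq \EE[\Delta_I W_l] \; \EE\bigl[ (\Delta_I W_l) (\EE_{x_l} R)^2 \bigr] = \EE[\Delta_I W_l] \; Q_{I \cup \{l\}}.
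\]
As $\EE[\Delta_I W_l] = O(1)$ by~\eqref{eq:mu}, it suffices to show that $Q_J = o(1)$. The product $\prod_{i \in J} \Delta_{J \setminus \{i\}} W_i$ contains each of the $s = (k-1)2^{k-1}$ factors $\mu(\psi_i(x^{(\omega)}))$ with $i \neq j$ exactly once. So, when we multiply out $\Delta_J(\nu \circ \psi_j - 1)$, every term of $Q_J$ is $\pm 2^s + o(1)$ by~\eqref{eq:mu}. The two signs occur equally often, so $Q_J = o(1)$.
\end{proof}

Since $W_i \geq 1$, the bound on $G_i$ holds whenever $\abs{G_i} \leq 1$. We also note that $\psi_j$ has a coefficient equal to $\pm 1$, so $\psi_j(x)$ is uniform on $\ZZ_N$ when $x$ is uniform.

\subsection{Bounded inputs}

\begin{lemma} \label{lem:bounded}
For fixed $m \geq 1$ and dual functions $D_1, \dots, D_m$ with bounded inputs,
\[
\ang{\nu - 1, D_1 \cdots D_m} = o(1).
\]
\end{lemma}

\begin{proof}
Let $L := (k-1)!$. For $2 \leq l \leq k$, regard $x_l$ as an integer in $[0,N)$ and write $x_l = Lq_l + r_l$ with $0 \leq r_l < L$. Fix one of the $L^{k-1}$ possible values $\rho$ of $r = (r_2, \dots, r_k)$.

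After renumbering its inputs, any one of our dual functions has the form $D(a) = \EE_d \prod_{i=2}^k b_i(a + c_i d)$, where each $b_i$ is bounded and each $c_i$ is a nonzero integer dividing $L$. Put $a = \psi_1(x) = \sum_{l=2}^k (l-1)x_l$ and replace $d$ by $d - \sum_{l=2}^k (l-1)(L/c_l)q_l$. When $r = \rho$, the argument of $b_i$ becomes
\[
y_{i,d}(x) := c_i d + \sum_{l=2}^k (l-1)\bigl( \rho_l + (L - c_i L/c_l) q_l \bigr).
\]
The coefficient of $q_i$ vanishes, so $y_{i,d}$ does not depend on $x_i$. As $k \geq 3$, we have for all $x$
\[
1_{r = \rho} \, D(\psi_1(x)) = \EE_d \prod_{i=2}^k \Bigl( b_i(y_{i,d}(x)) \prod_{l \neq 1, i} 1_{r_l = \rho_l} \Bigr).
\]
Multiplying these identities for $D_1, \dots, D_m$ expresses $1_{r = \rho} \, (D_1 \cdots D_m)(\psi_1(x))$ as an average of products $\prod_{i=2}^k G_i$, where $\abs{G_i} \leq 1$ and $G_i$ does not depend on $x_i$. Apply Lemma~\ref{lem:slf} with $j = 1$ to each product, and sum over $\rho$.
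\end{proof}

\subsection{Densification}

\begin{lemma} \label{lem:densify}
If $h$ is admissible and $D$ is a dual function, then
\begin{align}
\ang{h, D} &= C\ang{h, D^*} + o(1), \label{eq:truncate} \\
\ang{h, D}^2 &\leq 4C \ang{D^*, D} + o(1). \label{eq:densify}
\end{align}
\end{lemma}

\begin{proof}
Let $D = \cD_j((h_i)_{i \neq j})$. We have $\psi_i(x) = \psi_j(x) + (i-j)d$ with $d = -(x_1 + \dots + x_k)$, and $d$ runs over $\ZZ_N$ as $x_j$ does. Hence
\begin{equation} \label{eq:lift}
D \circ \psi_j = \EE_{x_j} \prod_{i \neq j} h_i \circ \psi_i
\qquad \text{and} \qquad
D^2 \circ \psi_j = \EE_{x_j^{(0)}, x_j^{(1)}} \prod_{i \neq j} \Delta_{\{j\}}(h_i \circ \psi_i).
\end{equation}
Applying these formulas to $M := \cD_j(\mu, \dots, \mu)$ and using~\eqref{eq:mu}, we get $\ang{\mu, M^t} = 2C^t + o(1)$ for $t = 0, 1, 2$. Thus $\ang{\mu, (M - C)^2} = o(1)$. Put $Z := D - CD^*$. Since $\abs{D} \leq M$ and $\abs{Z} = \max\{\abs{D} - C, 0\} \leq \abs{M - C}$, we have
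\[
\EE \mu = 2 + o(1), \qquad \ang{\mu, D^2} = O(1), \qquad \ang{\mu, Z^2} = o(1).
\]
By the Cauchy--Schwarz inequality, $\ang{h, Z}^2 \leq \EE[\mu] \ang{\mu, Z^2} = o(1)$, which is~\eqref{eq:truncate}. Likewise, as $\mu \geq 1$, we have $\ang{Z, D}^2 \leq \ang{\mu, Z^2}\ang{\mu, D^2} = o(1)$.

Finally, Lemma~\ref{lem:slf} and the second formula in~\eqref{eq:lift} give $\ang{\nu - 1, D^2} = o(1)$, that is, $\ang{\mu, D^2} = 2\ang{D, D} + o(1)$. Therefore
\[
\ang{h, D}^2 \leq \EE[\mu] \ang{\mu, D^2} = 4\ang{D, D} + o(1) = 4C\ang{D^*, D} + o(1). \qedhere
\]
\end{proof}

Inequality~\eqref{eq:densify} will be used as follows. In a count $\lambda = \Lambda(h_1, \dots, h_k)$ with admissible entries, any chosen entry can be replaced by a bounded function so that the new count $\lambda'$ satisfies $\lambda^2 \leq 4C\lambda' + o(1)$. The replacement is the truncated dual function of the other entries.

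\subsection{Orthogonality lemma proof}

\begin{proof}[Proof of Lemma~\ref{lem:orth}]
The case $m = 0$ is part of~\eqref{eq:lfc}. For fixed $m \geq 1$, we use induction on the number of indices $t$ for which some input of $D_t$ is not bounded. If there are none, then $D_t^* = D_t/C$ for all $t$, and Lemma~\ref{lem:bounded} applies.

Otherwise we may suppose that $D_1 = \cD_j((h_i)_{i \neq j})$ has such an input. The function
\[
u := (\nu - 1)D_2^* \cdots D_m^*
\]
is admissible. By~\eqref{eq:truncate}, it is enough to show that
\[
\lambda_0 := \ang{u, D_1} = \Lambda(h_1, \dots, h_{j-1}, u, h_{j+1}, \dots, h_k)
\]
is $o(1)$. Keeping $u$ fixed, use~\eqref{eq:densify} to replace the other $k-1$ entries by bounded functions, one after another. This gives counts $\lambda_1, \dots, \lambda_{k-1}$ with $\lambda_{i-1}^2 \leq 4C\lambda_i + o(1)$. The last of them is
\[
\lambda_{k-1} = \ang{u, \widetilde D} = C\ang{\nu - 1, \widetilde D^* D_2^* \cdots D_m^*},
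\]
where $\widetilde D$ is a dual function with bounded inputs. This is $o(1)$ by the induction hypothesis, which is uniform in the dual functions. Hence $\lambda_{k-2}, \dots, \lambda_0$ are $o(1)$ in turn.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:sets}.

\section{Concluding remarks} \label{sec:remarks}

\noindent
\textbf{The optimal constant.} For $\delta \leq 1$, our proof gives $c = \Omega_k(\delta^k c_0(k,\delta/2))$. Zhao~\cite{Zhao14} strengthened Theorem~\ref{thm:main} by showing that nothing need be lost from the dense constant. His result also follows directly from Lemmas~\ref{lem:orth} and~\ref{lem:densify}, if one is willing to use the theorems of Brouwer and Weierstrass.

\begin{proposition}
In Theorem~\ref{thm:main}, if $\delta \leq 1$, then $\Lambda(f) \geq c_0(k,\delta) - o(1)$.
\end{proposition}

\begin{proof}
Scale $f$ down so that $\EE f = \delta$. Let $\cG$ be the compact convex set of functions $g \colon \ZZ_N \to [0,1]$ with $\EE g = \delta$. For $g \in \cG$, put $F_g := \sum_{j=1}^k \cD_j(g, \dots, g, f, \dots, f)^*$, where the $j$th term has $j-1$ copies of $g$. Then $0 \leq F_g \leq k$. By telescoping and~\eqref{eq:truncate},
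\[
\Lambda(f) - \Lambda(g) = C\ang{f - g, F_g} + o(1).
\]
The map sending $g$ to the point of $\cG$ nearest to $g - F_g$ in the Euclidean norm is continuous, so it has a fixed point $g$. This $g$ minimizes $\ang{\,\cdot\,, F_g}$ on $\cG$. If $\theta$ is the maximum of $F_g$ on the support of $g$, it follows that $g = 0$ where $F_g > \theta$ and $g = 1$ where $F_g < \theta$. Hence
\[
\ang{f - g, F_g} = \ang{f - g, F_g - \theta} \geq -\ang{\nu - 1, \max\{\theta - F_g, 0\}}.
\]
Given $\epsilon > 0$, approximate $\max\{t, 0\}$ on $[-k,k]$ to within $\epsilon$ by a polynomial. Lemma~\ref{lem:orth} then shows that the right-hand side is at least $-2\epsilon - o(1)$. As $\epsilon$ is arbitrary, $\Lambda(f) \geq \Lambda(g) - o(1)$, and Theorem~\ref{thm:sz} applies to $g$.
\end{proof}

\medskip

\noindent
\textbf{Rates of convergence.} Each factor in Lemma~\ref{lem:orth} costs a $2^{k-1}$th root in the error term. Our proof therefore needs the error in~\eqref{eq:lfc} to be doubly exponentially small in $1/c$, where the route of~\cite{Zhao14} needs only one exponential. This has no effect on Theorem~\ref{thm:main}, which allows any rate of convergence, but it would matter if $\delta$ were to decrease with $N$.

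\medskip

\noindent
\textbf{Hypergraphs.} The sparse counting lemma and the relative hypergraph removal lemma of~\cite{CFZ15} have uses beyond arithmetic progressions. Our argument bypasses them and does not reprove them.

\begin{thebibliography}{99}

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{CFZ14} D.~Conlon, J.~Fox and Y.~Zhao, \emph{Extremal results in sparse pseudorandom graphs}, Adv. Math. \textbf{256} (2014), 206--290.

\bibitem{CFZexp} D.~Conlon, J.~Fox and Y.~Zhao, \emph{The Green--Tao theorem: an exposition}, EMS Surv. Math. Sci. \textbf{1} (2014), 249--282.

\bibitem{CFZ15} D.~Conlon, J.~Fox and Y.~Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{CG} D.~Conlon and W.~T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. \textbf{184} (2016), 367--454.

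\bibitem{Gow10} W.~T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{GT08} B.~Green and T.~Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

\bibitem{GrT} L.~Grimmelt and J.~Ter\"av\"ainen, \emph{Random linear configurations in dense sets and primes}, arXiv:2607.28091.

\bibitem{Nen} R.~Nenadov, \emph{Simplified dense model theorem for random discrete structures}, arXiv:2610.39176.

\bibitem{RTTV08} O.~Reingold, L.~Trevisan, M.~Tulsiani and S.~Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE Symposium on Foundations of Computer Science (2008), 76--85.

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

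\bibitem{SaxT} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{Sch} M.~Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. \textbf{184} (2016), 333--365.

\bibitem{Shao} X.~Shao, \emph{Narrower arithmetic progressions in the primes}, arXiv:2611.23488.

\bibitem{Sze75} E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\bibitem{TZ08} T.~Tao and T.~Ziegler, \emph{The primes contain arbitrarily long polynomial progressions}, Acta Math. \textbf{201} (2008), 213--305.

\bibitem{TZ15} T.~Tao and T.~Ziegler, \emph{Narrow progressions in the primes}, arXiv:1409.1327.

\bibitem{TW} J.~Ter\"av\"ainen and M.~Wang, \emph{On the Green--Tao theorem for sparse sets}, arXiv:2603.09281.

\bibitem{Var59} P.~Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

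\bibitem{Zhao14} Y.~Zhao, \emph{An arithmetic transference proof of a relative Szemer\'edi theorem}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 255--261.

\end{thebibliography}

\end{document}
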